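\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Om{\Omega}
\def\pa{\partial}
\def\va{\varphi}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\EE{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Levi condition and Shilov boundary]{The Levi condition and the Shilov boundary for weakly smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the Levi form of a $\mathcal C^1$ hypersurface of $\C^n$ as a distribution, and show that a domain with $\mathcal C^1$ boundary is pseudoconvex if and only if this distribution is nonnegative. We then prove a theorem of F. and M. Riesz type for the complex Monge--Amp\`ere operator: the equilibrium measure of a bounded Lipschitz domain is absolutely continuous with respect to $n$-dimensional Hausdorff measure. In particular the Shilov boundary has positive $n$-dimensional measure. For $\mathcal C^{1,\alpha}$ boundaries $n$ may be replaced by $n+(n-1)\alpha$, and these exponents are sharp. This gives the critical size of removable sets for $q$-pseudoconvexity, for every $q$. Finally, we show that visibility for the Kobayashi distance, which implies pseudoconvexity for $\mathcal C^2$ boundaries, does not imply it for $\mathcal C^{1,1}$ boundaries.
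\end{abstract}

\maketitle

\section{Introduction and results}

When a bounded domain of $\C^n$, $n\ge2$, has a $\mathcal C^2$ boundary, the Levi form answers two basic questions. It is semipositive exactly when the domain is pseudoconvex, and the closure of the set where it is positive definite contains the Shilov boundary. Pseudoconvexity and the Shilov boundary make sense for any bounded domain, so one may ask what remains of these facts when second derivatives are missing.

Dieu and Thomas \cite{DT} approached this through a question of Grauert and Remmert \cite{GR}: which sets $F\subset\pa\Om$ are \emph{removable}, in the sense that local pseudoconvexity on $\pa\Om\setminus F$ forces $\Om$ to be pseudoconvex? They proved that a closed set of surface measure zero is removable if $\pa\Om$ is $\mathcal C^{1,1}$, and $\mathcal C^2$ off $F$. In $\C^2$ they also allowed graphs of class $W^{2,p}$, $p>6$. They asked for the critical size of $F$ on $\mathcal C^{1,\alpha}$ boundaries, and for the regularity needed in the theorem of \cite{NOT} that visibility domains are pseudoconvex.

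For subharmonic functions such problems are handled with the distributional Laplacian. The Levi operator is nonlinear and degenerate, and its weak theory has relied instead on test functions in the viscosity sense \cite{ST,DST} or, in the Levi flat case, on foliations by analytic discs \cite{Sh,Ch}. Our first result supplies a distributional Levi condition.

Write the points of $\C^n$ as $(w,z)\in\C\times\C^{n-1}$, with $w=t+is$. For a real function $\va$ on an open set $G\subset\R\times\C^{n-1}$, let
\[
\Om_\va:=\{(w,z):(t,z)\in G,\ s>\va(t,z)\}.
\]
For $\xi\in\C^{n-1}$, put $\pa_\xi:=\sum\xi_j\,\pa/\pa z_j$ and $\va_\xi:=\pa_\xi\va$, and let $\bar\pa_\xi$ be the conjugate operator. If $\va$ is locally Lipschitz, we can define the distribution
\begin{equation}\label{Lambda}
\Lambda_\xi\va:=\bar\pa_\xi\left(\frac{1+i\va_t}{1-i\va_t}\,\va_\xi\right)-i\,\pa_t\left(\frac{|\va_\xi|^2}{1-i\va_t}\right).
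\end{equation}
If $\va$ is $\mathcal C^2$, we denote by $\LL_\xi\va$ the Levi form of $\va-s$ on the complex tangent vector to the graph whose $z$-component is $\xi$.

\begin{theorem}\label{levi}
Let $\va$ be locally Lipschitz on $G$, with $|\va_t|\le\ell<1$ almost everywhere. Then $\Om_\va$ is locally pseudoconvex at every point of the graph of $\va$ if and only if
\begin{equation}\label{weak}
\Re\Lambda_\xi\va\ge0\quad\text{in }\mathcal D'(G),\text{ for every }\xi\in\C^{n-1}.
\end{equation}
If this holds and $\va$ is $\mathcal C^1$, then $\Lambda_\xi\va$ is a measure, and $\frac{1-i\va_t}{1+i\va_t}\Lambda_\xi\va$ is a positive measure. The latter is the weak limit of $\LL_\xi\va_j$ for any sequence of smooth pseudoconvex graphs $\va_j$ tending to $\va$ in $\mathcal C^1$.
\end{theorem}

Any $\mathcal C^1$ boundary is locally of this form, so \eqref{weak} characterizes pseudoconvexity among all domains with $\mathcal C^1$ boundary. The value $\ell=1$ cannot be allowed, since $\Re\Lambda_\xi\va=0$ for every $\va$ of the form $t+g(z)$. The theorem is proved in Section \ref{secLevi}. It extends the results of \cite{DT} quoted above down to the exponent $p=1$.

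\begin{corollary}\label{sobolev}
Let $\va$ be as in the first sentence of Theorem \ref{levi}, and suppose that $\va\in W^{2,1}_{\rm loc}(G)$. If $\LL_\xi\va\ge0$ almost everywhere for every $\xi$, then $\Om_\va$ is locally pseudoconvex at every point of the graph.
\end{corollary}

We turn to the Shilov boundary $S_K$ of a compact set $K\subset\C^n$, the smallest closed subset on which all polynomials attain their maximum modulus over $K$. When $K$ has interior points, the polydisc suggests that $S_K$ should have dimension at least $n$. This is false in general: J\"oricke \cite{Jo} found Cantor sets of Hausdorff dimension $1$ whose polynomial hulls have interior. It was proved by Bychkov \cite{By} for convex bodies in $\C^2$; see \cite{Pa} for partial results on convex bodies in higher dimension.

The set $S_K$ carries the equilibrium measure $\mu_K=(dd^cV_K^*)^n$, where $V_K$ is the Siciak--Zaharjuta extremal function. If $V_K$ is H\"older of exponent $\gamma$, the Chern--Levine--Nirenberg inequality gives $\dim S_K\ge n\gamma$. For Lipschitz domains, however, $\gamma$ can be close to $1/2$. When $n=1$, $\mu_K$ is harmonic measure, and it is absolutely continuous with respect to length by the theorem of F. and M. Riesz. Dahlberg \cite{Da} extended this to harmonic measure on Lipschitz domains of $\R^m$. We obtain the analogue for the Monge--Amp\`ere operator.

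Throughout, $\omega$ is either the constant $1$ or a concave modulus of continuity. A function is \emph{of class $\mathcal C^{1,\omega}$} if it is Lipschitz, in the first case, or if its gradient has modulus of continuity $O(\omega)$, in the second. A set is of class $\mathcal C^{1,\omega}$ in an open set $U$ if, near each of its boundary points in $U$ and in suitable unitary coordinates, it is one side of the graph of such a function. We write $\HH^d$ for Hausdorff measure in dimension $d$, and $\HH^h$ for Hausdorff measure with gauge $h$.

\begin{theorem}\label{riesz}
Let $K\subset\C^n$ be compact with nonempty interior, and let $E$ be a Borel set. Then $\mu_K(E)=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $\HH^n(E)=0$, and every point of $E$ is the vertex of a truncated open cone contained in $K$;
\item[(b)] $K$ is of class $\mathcal C^{1,\omega}$ in an open set containing $E$, and $\HH^h(E)=0$, where $h(r)=r^n\omega(r)^{n-1}$.
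\end{itemize}
\end{theorem}

\begin{corollary}\label{shilov}
If a compact set $K$ is of class $\mathcal C^{1,\omega}$ in an open set $U$ which meets $S_K$, then $\HH^h(S_K\cap U)>0$, with $h$ as above.

In particular, if $K$ is the closure of a bounded domain, then $\HH^n(S_K)>0$ when the boundary is Lipschitz, $S_K$ is not $\sigma$-finite for $\HH^n$ when it is $\mathcal C^1$, and $\HH^{n+(n-1)\alpha}(S_K)>0$ when it is $\mathcal C^{1,\alpha}$.
\end{corollary}

Neither convexity nor pseudoconvexity is assumed. The Shilov boundary of the algebra $\mathcal O(\Om)\cap\mathcal C(\overline\Om)$ contains $S_{\overline\Om}$, so it obeys the same bounds. These results are proved in Section \ref{secRiesz}.

Applied to the complement of a domain, they become statements about removable sets. Let $1\le k\le n-1$. We call $p\in\pa\Om$ a \emph{$k$-concave point} if there is a smooth real function $\rho$ near $p$, with $\rho(p)=0$ and $d\rho(p)\neq0$, such that $\{\rho<0\}\subset\Om$ near $p$ and the Levi form of $\rho$ has at least $k$ negative eigenvalues on the complex tangent space at $p$. An open set is pseudoconvex if and only if it has no $1$-concave point \cite[Theorem 4.1.25]{Ho}. We say that it is \emph{$q$-pseudoconvex} if it has no $(q+1)$-concave point; for a $\mathcal C^2$ boundary this means that the Levi form has at most $q$ negative eigenvalues.

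\begin{theorem}\label{remov}
Let $\Om\subset\C^n$ be an open set of class $\mathcal C^{1,\omega}$, and let $F\subset\pa\Om$ be a closed set of Hausdorff measure zero for the gauge $r^{2n-1-k}\omega(r)^k$. If $\Om$ has no $k$-concave point outside $F$, then it has none at all.
\end{theorem}

This is proved in Section \ref{secRemov}. The critical dimension on $\mathcal C^{1,\alpha}$ boundaries is thus $2n-1-k(1-\alpha)$, and $\alpha=0$ corresponds to Lipschitz boundaries. The case $k=1$ gives the value $2n-2+\alpha$ proposed in \cite{DT}. We show in subsection \ref{sharp} that the exponents in Corollary \ref{shilov} and Theorem \ref{remov} cannot be increased.

Our last result concerns visibility, whose definition is recalled in subsection \ref{visib}. Banik \cite{Ban} gave non-pseudoconvex visibility domains with thin boundary components, while no example can have a $\mathcal C^2$ boundary \cite{NOT}. The hypothesis in \cite{NOT} turns out to be optimal.

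\begin{theorem}\label{visible}
Every bounded domain $D\subset\C^n$ with smooth boundary is a limit, in the $\mathcal C^1$ sense, of visibility domains with $\mathcal C^{1,1}$ boundary. In particular, for every $n\ge2$ there are bounded, non-pseudoconvex visibility domains with $\mathcal C^{1,1}$ boundary.
\end{theorem}

Some questions remain. We do not know a substitute for \eqref{weak} on Lipschitz graphs of large slope. It would also be interesting to define the determinant of the Levi measure in Theorem \ref{levi} and to compare it with $\mu_K$; this could give a two-sided version of Theorem \ref{riesz}.

\section{The Levi condition in divergence form}\label{secLevi}

\subsection{A monotone operator.}
We write $x=(t,z)\in\R^{2n-1}$, and $\nabla$ for the gradient in $x$. Fix $\xi$ and set
\[
b:=\frac{\va_\xi}{1-i\va_t},\qquad Z:=\pa_\xi+ib\,\pa_t .
\]
The complex tangent vector to the graph with $z$-component $\xi$ is $\pa_\xi+2ib\,\pa_w$. Since $\pa_w$ acts as $\frac12\pa_t$ on functions of $x$, we have
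\begin{equation}\label{leviform}
\LL_\xi\va=D^2\va(Z,\bar Z),
\end{equation}
where the real Hessian $D^2\va$ is extended complex bilinearly. By \eqref{Lambda}, there is a smooth map $A=A_\xi:\R^{2n-1}\to\R^{2n-1}$ such that
\[
\Re\Lambda_\xi\va=\Div A(\nabla\va).
\]
The next computation is a quantitative form of the classical fact that the slope of the complex tangent space of a Levi flat hypersurface is a CR function.

\begin{lemma}\label{monotone}
If $\va$ is $\mathcal C^2$, then
\begin{equation}\label{identity}
\Lambda_\xi\va=\frac{1+i\va_t}{1-i\va_t}\,\LL_\xi\va,\qquad
\Div A(\nabla\va)=\frac{1-\va_t^2}{1+\va_t^2}\,\LL_\xi\va .
\end{equation}
Moreover, if $P,P'\in\R^{2n-1}$ have their $t$-components in $[-1,1]$, then
\begin{equation}\label{mono}
\big(A(P)-A(P')\big)\cdot(P-P')\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda_\xi\va=\bar\pa_\xi\big((1+i\va_t)b\big)-i\pa_t\big((\bar\pa_\xi\va)\,b\big)$. When this is expanded, the two terms in which $b$ is not differentiated cancel. Since $\bar\pa_\xi\va=(1+i\va_t)\bar b$, what remains is $(1+i\va_t)\bar Zb$. Applying $\bar Z$ to the relation $(1-i\va_t)b=\va_\xi$ gives
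\[
(1-i\va_t)\bar Zb=\bar Z\va_\xi+ib\,\bar Z\va_t=D^2\va(Z,\bar Z).
\]
This proves the first formula in \eqref{identity}, and the second is its real part.

Now apply the second formula at $x=0$ to $\va(x)=P\cdot x+\frac12(\eta\cdot x)^2$, where $\eta\in\R^{2n-1}$. If $P_t$ is the $t$-component of $P$, we find
\[
\eta\cdot DA(P)\eta=\frac{1-P_t^2}{1+P_t^2}\,|Z(\eta\cdot x)|^2 ,
\]
which is nonnegative when $|P_t|\le1$. Integrating along the segment $[P',P]$ yields \eqref{mono}.
\end{proof}

Let $Q(x,\eps)$ be the closed convex hull of the essential range of $\nabla\va$ on the ball $B(x,\eps)$.

\begin{lemma}\label{touch}
Let $\va$ be locally Lipschitz, and let $p$ be the point of its graph over $y\in G$. Suppose that $\rho$ is smooth, $\rho(p)=0$, $d\rho(p)\neq0$, and $\{\rho<0\}\subset\Om_\va$ near $p$. Then $\{\rho<0\}=\Om_\psi$ near $p$, where $\psi$ is smooth, $\psi\ge\va$, $\psi(y)=\va(y)$, and $\nabla\psi(y)\in Q(y,\eps)$ for all small $\eps>0$.
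\end{lemma}

\begin{proof}
The complement of $\Om_\va$ contains a truncated open cone with vertex $p$ around the direction $-\pa_s$. The nonzero form $d\rho(p)$ is nonnegative on this cone, so $\rho_s(p)<0$, and the Implicit Function Theorem provides $\psi$. For every vector $v$ and all small $\tau>0$,
\[
\psi(y+\tau v)-\psi(y)\ge\va(y+\tau v)-\va(y)\ge\tau\min_{P\in Q(y,\eps)}P\cdot v .
\]
Hence no hyperplane strictly separates $\nabla\psi(y)$ from $Q(y,\eps)$.
\end{proof}

\subsection{Sufficiency.}
Assume \eqref{weak}. Let $B\subset G\times\R$ be a ball centered on the graph, and suppose that $B\cap\Om_\va$ is not pseudoconvex. Then it has a $1$-concave point. This point is not on $\pa B$, since $B$ has no such point, so it lies on the graph, over some $y\in G$. Lemma \ref{touch} gives a smooth $\psi\ge\va$ near $y$ with
\[
\psi(y)=\va(y),\qquad |\psi_t(y)|\le\ell,\qquad \LL_\xi\psi(y)<0\ \text{ for some }\xi .
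\]
After adding $|x-y|^4$ to $\psi$, we may assume that $\psi>\va$ away from $y$. By \eqref{identity}, on a small ball $\beta$ around $y$ we have $|\psi_t|<1$ and $\Div A(\nabla\psi)<0$.

For small $\eps>0$, the function $\chi:=(\va-\psi+\eps)_+$ is Lipschitz, not identically zero, and compactly supported in $\beta$. After mollification it may be used as a test function in \eqref{weak}, so $\int A(\nabla\va)\cdot\nabla\chi\le0$. On the other hand,
\[
\int A(\nabla\psi)\cdot\nabla\chi=-\int\chi\,\Div A(\nabla\psi)>0 .
\]
Subtracting, we get
\[
\int_{\{\chi>0\}}\big(A(\nabla\va)-A(\nabla\psi)\big)\cdot(\nabla\va-\nabla\psi)<0,
\]
which contradicts \eqref{mono}.

\subsection{Necessity.}
Assume now that $\Om_\va$ is locally pseudoconvex along the graph. The assertions to be proved are local, and we work near a fixed point of the graph.

\medskip
\noindent{\it Step 1.} Approximation by smooth pseudoconvex graphs.

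We regularize the boundary distance; for $\mathcal C^1$ boundaries a finer procedure of this kind is found in \cite{NRS}. Let $\delta$ be the distance to the graph. By Oka's lemma, $-\log\delta$ is plurisubharmonic on $\Om_\va$ near the chosen point.

Let $\zeta=(x,s)$ be a point where $\delta$ is differentiable. Then the gradient of $\delta$ at $\zeta$ is the inner unit normal of the ball $B(\zeta,\delta(\zeta))$ at the point where this ball touches the graph. By Lemma \ref{touch}, it is a positive multiple of $(-P,1)$ for some $P\in Q(x,2\delta(\zeta))$. In particular $\delta$ is strictly increasing in $s$. It is also comparable to $s-\va(x)$, because $\va$ is Lipschitz.

Let $u_\eps$ be the convolution of $\log\delta$ with a smooth probability density supported in $B(0,\eps/4)$. On $\{\eps/2\le\delta\le2\eps\}$, the function $-u_\eps$ is smooth and plurisubharmonic, and the gradient of $u_\eps$ is a positive multiple of $(-P,1)$ for some $P\in Q(x,5\eps)$. Moreover $u_\eps<\log\eps$ where $\delta=\eps/2$, and $u_\eps>\log\eps$ where $\delta=2\eps$. So over a neighborhood independent of $\eps$, the level set $\{u_\eps=\log\eps\}$ is the graph of a smooth function $\va_\eps$, with
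\begin{equation}\label{approx}
\LL_\xi\va_\eps\ge0,\qquad|\va_\eps-\va|\le C\eps,\qquad\nabla\va_\eps(x)\in Q(x,5\eps).
\end{equation}

\medskip
\noindent{\it Step 2.} Passage to the limit.

The gradients $\nabla\va_\eps$ need not converge pointwise, so we use Minty's monotonicity argument \cite{Mi}. By \eqref{approx} they are uniformly bounded, they tend weakly to $\nabla\va$, and $|\pa_t\va_\eps|\le\ell$. By \eqref{identity}, $\nu_\eps:=\Div A(\nabla\va_\eps)\ge0$. These measures have locally bounded mass, since they are divergences of uniformly bounded fields. Along a subsequence, $A(\nabla\va_\eps)$ has a weak-$*$ limit $\bar A$ in $L^\infty$, and $\Div\bar A\ge0$.

For any test function $\chi\ge0$,
\[
\int\chi A(\nabla\va_\eps)\cdot\nabla(\va_\eps-\va)
=-\int(\va_\eps-\va)\big(\chi\,\nu_\eps+A(\nabla\va_\eps)\cdot\nabla\chi\big)\longrightarrow0 .
\]
Let $Y$ be a bounded measurable vector field. As $\ell<1$, for small $\tau>0$ we may apply \eqref{mono} to $\nabla\va_\eps$ and $\nabla\va-\tau Y$. Multiplying by $\chi$, integrating and letting $\eps\to0$, we obtain
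\[
\tau\int\chi\,\big(\bar A-A(\nabla\va-\tau Y)\big)\cdot Y\ge0 .
\]
Divide by $\tau$ and let $\tau\to0$. Since $Y$ and $\chi$ are arbitrary, $\bar A=A(\nabla\va)$. This proves \eqref{weak}.

\medskip
\noindent{\it Step 3.} The $\mathcal C^1$ case.

If $\va$ is $\mathcal C^1$, then \eqref{approx} shows that $\va_\eps\to\va$ in $\mathcal C^1$. Let $\va_j$ be any sequence of smooth pseudoconvex graphs with this property. Then $\Lambda_\xi\va_j\to\Lambda_\xi\va$ as distributions. By \eqref{identity}, the positive measures $\LL_\xi\va_j$ have locally bounded mass, and each of their weak limits $\nu$ satisfies $\frac{1+i\va_t}{1-i\va_t}\,\nu=\Lambda_\xi\va$. This completes the proof of Theorem \ref{levi}. \qed

\begin{proof}[Proof of Corollary \ref{sobolev}]
The field $\nabla\va$ is locally bounded and belongs to $W^{1,1}_{\rm loc}$, so the chain rule applies to $A(\nabla\va)$. The second formula in \eqref{identity} therefore holds in $L^1_{\rm loc}$, with $\LL_\xi\va$ given almost everywhere by \eqref{leviform}. Hence \eqref{weak} holds.
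\end{proof}

\section{The equilibrium measure}\label{secRiesz}

\subsection{Tools from pluripotential theory.}
In this section $z$ denotes a point of $\C^n$. Let $\mathbb L$ be the class of plurisubharmonic functions $u$ on $\C^n$ with $u\le\log^+|z|+O(1)$, and $\mathbb L^+$ the subclass where $u-\log^+|z|$ is bounded. We normalize $dd^c$ so that Monge--Amp\`ere measures of functions in $\mathbb L^+$, including mixed ones, have mass $1$. Recall that
\[
V_K:=\sup\{u\in\mathbb L:u\le0\text{ on }K\}.
\]
We use the following standard facts; see \cite{BT,Kl,GZ}, and \cite{BB} for (P5).

\begin{itemize}
\item[(P1)] If $K$ is a nonpluripolar compact set, then $V_K^*\in\mathbb L^+$ and $\mu_K$ is carried by $\pa K$. The function $V_K$ depends only on the maximum moduli of polynomials on $K$, so $\mu_K$ is also carried by $S_K$. If every point of $K$ is the endpoint of an open segment lying in the interior of $K$, then $V_K$ is continuous.
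\item[(P2)] Let $\Pi$ be a ball, or the product of a disc and a ball of $\C^{n-1}$, and let $2\Pi$ be its concentric double. If $u$ is bounded and plurisubharmonic on $2\Pi$, then $(dd^cu)^n(\Pi)\le C_n\sup_{2\Pi}|u|^n$. By affine invariance, $C_n$ does not depend on the radii.
\item[(P3)] If $u\le v$ are locally bounded plurisubharmonic functions, then $(dd^cu)^n\le(dd^cv)^n$ on the set $\{u=v\}$.
\item[(P4)] If a continuous function $W$ on $\C^n$ has a locally bounded plurisubharmonic minorant, then it has a largest one $u$, and $(dd^cu)^n$ is carried by $\{u=W\}$.
\item[(P5)] On $\mathbb L^+$, the energy
\[
\EE(u,v):=\sum_{j=0}^n\int(u-v)\,(dd^cu)^j\wedge(dd^cv)^{n-j}
\]
satisfies $\EE(u_1,u_2)+\EE(u_2,u_3)=\EE(u_1,u_3)$.
\item[(P6)] If $u\in\mathbb L$, $v\in\mathbb L^+$, and $u\le v$ almost everywhere for $(dd^cv)^n$, then $u\le v$ everywhere.
\end{itemize}

\subsection{Starlike sets.}
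The main point is that the extremal function can be replaced by one of linear growth, at the cost of a small part of the equilibrium measure. The replacement plays the role of the sawtooth regions in the classical theory of harmonic measure. Step 2 below is a counterpart of the Rellich identity used by Jerison and Kenig \cite{JK} to prove Dahlberg's theorem.

\begin{proposition}\label{trunc}
Let $X\subset\C^n$ be a compact set which is starlike with respect to every point of a closed ball of radius $c>0$. For every $\la\ge1$ there is $u\in\mathbb L^+$ such that
\begin{equation}\label{growth}
0\le u\le\frac\la c\,\dist(\cdot,X),
\end{equation}
and such that the restriction $\sigma$ of $(dd^cu)^n$ to $X$ satisfies
\begin{equation}\label{most}
\sigma\le\mu_X,\qquad\sigma(X)\ge1-\frac{n+1}\la .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the ball is centered at $0$. For a function $v$ and $\tau\in\R$, write $v_\tau(z):=v(e^{-\tau}z)$. By (P1), $V:=V_X$ is continuous. For $\tau\ge0$ the function $V_\tau$ belongs to $\mathbb L$ and vanishes on $X$, so $V_\tau\le V$. Choose $R$ with $X\subset B(0,R)$, and put $g:=\log^+(|z|/R)$. Then $g\le V$.

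\medskip
\noindent{\it Step 1.} Construction of $u$. Set
\[
W:=\min_{\tau\ge0}\,(V_\tau+\la\tau).
\]
At a point $z$, only the values $\tau\le V(z)/\la$ matter, so the minimum is attained and $W$ is continuous. Since $\la\ge1$ we have $g\le W\le V$. For $\tau\ge0$, the definition gives $W_\tau\le W$ and $W_{-\tau}\le W+\la\tau$.

Let $u$ be the largest plurisubharmonic minorant of $W$. Then $g\le u\le V$, so $u\in\mathbb L^+$. For $\tau\ge0$, both $u_\tau$ and $u_{-\tau}-\la\tau$ are plurisubharmonic minorants of $W$. Therefore
\begin{equation}\label{slope}
0\le u-u_\tau\le\la\tau,\qquad\tau\ge0 .
\end{equation}
If $p\in X$ and $|z-p|\le c\tau$, then
\[
e^{-\tau}z=e^{-\tau}p+(1-e^{-\tau})\,\frac{z-p}{e^\tau-1}\in X ,
\]
because the last fraction has norm at most $c$. Hence $u(z)\le W(z)\le\la\tau$, which proves \eqref{growth}.

\medskip
\noindent{\it Step 2.} An energy estimate.

By a change of variables, $\EE(g_\eps,u_\eps)=\EE(g,u)=-\EE(u,g)$. So by (P5), for $\eps>0$,
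\[
\EE(u,u_\eps)=\EE(u,g)+\EE(g,g_\eps)+\EE(g_\eps,u_\eps)=\EE(g,g_\eps)\le(n+1)\eps ,
\]
where we used $g-g_\eps\le\eps$. All the terms of $\EE(u,u_\eps)$ are nonnegative, by \eqref{slope}. Keeping only one of them,
\[
\int(u-u_\eps)\,(dd^cu)^n\le(n+1)\eps .
\]
Thus the set $E_\eps:=\{u-u_\eps\ge\la\eps\}$ has mass at most $(n+1)/\la$ for $(dd^cu)^n$. By Fatou's lemma, the same bound holds for $E_0:=\liminf_{j\to\infty}E_{1/j}$.

\medskip
\noindent{\it Step 3.} Location of the mass.

By (P4), $(dd^cu)^n$ is carried by $\{u=W\}$. Let $z$ be in this set, and let $\tau$ realize the minimum defining $W(z)$. If $\tau=0$, then $u(z)=V(z)$. If $\tau>0$, then
\[
u(z)=V_\tau(z)+\la\tau\ge u_\tau(z)+\la\tau .
\]
For $0<\eps\le\tau$, \eqref{slope} now gives
\[
u_\eps(z)\le u_\tau(z)+\la(\tau-\eps)\le u(z)-\la\eps ,
\]
so $z\in E_0$.

It follows that $\{u=V\}$ has mass at least $1-(n+1)/\la$ for $(dd^cu)^n$. On this set $(dd^cu)^n\le\mu_X$ by (P3), and $\mu_X$ is carried by $X$. Since $u=V=0$ on $X$, both assertions in \eqref{most} follow.
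\end{proof}

\subsection{Proof of Theorem \ref{riesz}.}
For a closed ball $B\subset K$, let $X=X_B$ be the set of points $p$ such that the convex hull of $\{p\}\cup B$ lies in $K$. It is compact and starlike with respect to every point of $B$. We have $0\le V_K^*\le V_X$, and both functions vanish on $X$. By (P3), $\mu_K\le\mu_X$ on $X$. So with $u$ and $\sigma$ given by Proposition \ref{trunc},
\begin{equation}\label{compare}
\mu_K(E\cap X)\le\sigma(E\cap X)+\frac{n+1}\la .
\end{equation}

(a) By \eqref{growth} and (P2), $\sigma(B(p,r))\le C\la^nr^n$ for all $p\in X$ and $r>0$. Hence $\sigma(E\cap X)=0$. Letting $\la\to\infty$ in \eqref{compare}, we get $\mu_K(E\cap X)=0$. The set $E$ is covered by the sets $X_B$, where $B$ runs over the balls with rational center and radius, so $\mu_K(E)=0$.

\medskip
(b) When $\omega\equiv1$ this follows from (a), so we assume that $\omega$ tends to $0$ at $0$. By (P1), it is enough to treat the part of $E\cap\pa K$ near a given boundary point $p_0$. Since $K$ is bounded by a Lipschitz graph near $p_0$, we can choose $B$ so that $X$ coincides with $K$ in a neighborhood of $p_0$.

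Let $p\in\pa K$ be close to $p_0$, and let $r$ be small. Take unitary coordinates $(\zeta_1,\zeta')$ centered at $p$ in which the tangent hyperplane is $\{\Re\zeta_1=0\}$. With $\eta:=C_1r\omega(r)\le r$ and a suitable orientation, we have in $B(p,10r)$
\[
\{\Re\zeta_1\le-\eta\}\subset K\subset\{\Re\zeta_1\le\eta\}.
\]
So $\pa K\cap B(p,r)$ is covered by the sets
\[
\Pi_j:=\{|\zeta_1-ij\eta|<2\eta,\ |\zeta'|<r\},\qquad j\in\mathbb Z,\quad|j|\le r/\eta+1 .
\]
There are at most $5r/\eta$ of them. On $2\Pi_j$ the distance to $X$ is at most $5\eta$. By \eqref{growth} and (P2),
\[
\sigma\big(\pa K\cap B(p,r)\big)\le C\,\frac r\eta\,(\la\eta)^n\le C'\la^nr^n\omega(r)^{n-1}.
\]
The constants are uniform in $p$ and $r$, and $h(2r)\le Ch(r)$ because $\omega$ is concave. Thus $\sigma$ vanishes on the $\HH^h$-null subsets of $\pa K$ near $p_0$, and we conclude by \eqref{compare} as before. \qed

\begin{proof}[Proof of Corollary \ref{shilov}]
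We claim that $\mu_K(U)>0$. This is clear if $K\subset U$. Otherwise, since $U$ meets $S_K$, there is a polynomial $f$, of degree $d\ge1$, with $|f|\le1$ on $K\setminus U$ and $\max_K|f|>1$. If $\mu_K(U)=0$, then (P6) gives $\frac1d\log|f|\le V_K^*$ everywhere. So $|f|\le1$ on the interior of $K$, whose closure contains $K\cap U$. This is a contradiction.

By (P1), $\mu_K(S_K\cap U)>0$, and Theorem \ref{riesz} gives $\HH^h(S_K\cap U)>0$. Finally, a bounded domain with $\mathcal C^1$ boundary is of class $\mathcal C^{1,\omega}$ for some $\omega$ tending to $0$. Then $h(r)=o(r^n)$, so every set of $\sigma$-finite $\HH^n$ measure is $\HH^h$-null.
\end{proof}

\section{Removable sets}\label{secRemov}

We prove Theorem \ref{remov} by contradiction. Suppose that $0$ is a $k$-concave point, and choose coordinates in which $\Om=\Om_\va$ near $0$. Put $K:=\C^n\setminus\Om$, so that $K=\{s\le\va\}$ near $0$.

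\medskip
\noindent{\it Step 1.} Choice of a slice.

By Lemma \ref{touch}, there is a smooth $\psi\ge\va$ with $\psi(0)=0$ such that $\LL_\xi\psi(0)$ is negative definite for $\xi$ in a subspace of dimension $k$. After a unitary change of $z$, we write $z=(z',z'')\in\C^k\times\C^{n-1-k}$ and assume that this subspace is $\{z''=0\}$. Put $\zeta:=(w,z')\in\C^{k+1}$. When $k=n-1$, the variable $z''$ is simply absent from what follows.

The set $\{s\le\psi(t,z',0)\}\subset\C^{k+1}$ is strictly pseudoconvex at $0$. Its Levi polynomial provides a holomorphic polynomial $f(\zeta)$ with $f(0)=0$, a constant $c>0$ and a closed ball $B$ centered at $0$, such that $\Re f\le-c|\zeta|^2$ on $K_0$, where
\[
K_\gamma:=\{\zeta\in B:(\zeta,\gamma)\in K\}.
\]
Since $\va$ is continuous, for all small $\gamma$ the maximum of $\Re f$ on $K_\gamma$ is not attained on $\pa B$. As $e^f$ is a uniform limit of polynomials, $S_{K_\gamma}$ meets the interior of $B$.

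Let $h(r):=r^{k+1}\omega(r)^k$, and cover $F$ by balls of radii $r_j$. The integral over $\gamma$ of the sum of the $h(r_j)$, taken over the balls which meet $\{z''=\gamma\}$, is at most
\[
C\sum_jr_j^{2(n-1-k)}h(r_j)=C\sum_jr_j^{2n-1-k}\omega(r_j)^k .
\]
The right hand side can be made arbitrarily small. So for almost every $\gamma$, the slice $F\cap\{z''=\gamma\}$ is $\HH^h$-null. Fix a small $\gamma$ with this property. In the interior of $B$, the set $K_\gamma$ is of class $\mathcal C^{1,\omega}$. By Corollary \ref{shilov} in $\C^{k+1}$, there is a point $\zeta_1\in S_{K_\gamma}$, interior to $B$, with $(\zeta_1,\gamma)\notin F$.

\medskip
\noindent{\it Step 2.} A local maximum away from $F$.

Take small closed balls $B_1$ around $\zeta_1$ and $B_2$ around $\gamma$, so that $N:=B_1\times B_2$ does not meet $F$. Since $\zeta_1\in S_{K_\gamma}$, there is a polynomial $f_1$ whose maximum modulus on $K_\gamma$ is attained only in the interior of $B_1$. Set
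\[
\Psi(\zeta,z''):=|f_1(\zeta)|^2+\eps|\zeta|^2-T|z''-\gamma|^2 .
\]
If $\eps>0$ is small and then $T$ is large, the maximum of $\Psi$ on $K\cap N$ is attained only in the interior of $N$, by compactness.

\medskip
\noindent{\it Step 3.} A $k$-concave point away from $F$.

It remains to make the gradient nonzero at a maximum point. Let $e$ be the unit vector in the direction $\pa_s$, and put
\[
m(\tau):=\max_{p\in K\cap N}\Psi(p+\tau e).
\]
This function is locally Lipschitz, and for small $\tau$ the maximum is attained only in the interior of $N$. Let $p_0$ be a maximum point for $\tau=0$. For small $\tau>0$, the point $p_0-\tau e$ is interior to $K\cap N$, and $\Psi(\cdot+\tau e)$ takes the value $m(0)$ there. This function is strictly subharmonic in $w$, so it has no local maximum. Hence $m(\tau)>m(0)$.

We can therefore choose a small $\tau>0$ at which $m'(\tau)$ exists and is positive. Let $p_1$ be a maximum point for this $\tau$. The inequality $\Psi(p_1+\tau'e)\le m(\tau')$ holds for all $\tau'$, with equality at $\tau'=\tau$. So $\Psi_s(p_1+\tau e)=m'(\tau)>0$.

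The function $\rho:=m(\tau)-\Psi(\cdot+\tau e)$ thus satisfies $\rho(p_1)=0$, $d\rho(p_1)\neq0$, and $\{\rho<0\}\cap N\subset\Om$. In particular $p_1\in\pa\Om$. The complex Hessian of $\rho$ is negative definite on $\C^{k+1}\times\{0\}$, and this space meets the complex tangent space at $p_1$ in dimension at least $k$. So $p_1$ is a $k$-concave point outside $F$, a contradiction. \qed

\section{Examples}

\subsection{Sharpness of the exponents.}\label{sharp}
For $k=1$ and $n=2$, examples built on Cantor measures are given in \cite{DT}. The following ones cover all cases.

\begin{proposition}
Let $0\le\alpha<1$ and $m\ge2$. There is a bounded pseudoconvex domain in $\C^m$, with $\mathcal C^{1,\alpha}$ boundary (Lipschitz if $\alpha=0$), whose closure $K$ has a Shilov boundary of $\sigma$-finite $\HH^{m+(m-1)\alpha}$ measure.

If $m=k+1\le n$, the $k$-concave points of $(\C^m\setminus K)\times\C^{n-m}$ form a nonempty set whose closure has $\sigma$-finite $\HH^{2n-1-k(1-\alpha)}$ measure.
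\end{proposition}

\begin{proof}
We first find $K$ and a closed set $\Sigma\subset\pa K$, of $\sigma$-finite $\HH^{m+(m-1)\alpha}$ measure, such that every point of $K\setminus\Sigma$ is the center of an embedded analytic disc in $K$. For $\alpha=0$, take the polydisc and its torus.

For $\alpha>0$, let $\Gamma\subset[0,1]$ be a self-similar Cantor set of dimension $\alpha$ containing $0$. Let $g$ be the convex function which vanishes on $(-\infty,0]$ and whose second derivative is the natural measure on $\Gamma$. Then $g$ is $\mathcal C^{1,\alpha}$, it is locally affine off $\Gamma$, and $g'>0$ on $(0,\infty)$. Writing $x_j:=\log|z_j|$, put
\[
K:=\{z\in\C^m:g(x_1)+\dots+g(x_m)\le1\}.
\]
This is the closure of a bounded pseudoconvex domain with $\mathcal C^{1,\alpha}$ boundary. Let $\Sigma$ be the closed set of boundary points where all the $x_j$ are nonnegative and at most one of them lies outside $\Gamma$.

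At each point of $\Sigma$, some $x_j$ is positive while all the others lie in $\Gamma$, and this $x_j$ is a locally Lipschitz function of the others. So $\Sigma$ is a countable union of Lipschitz images of subsets of $\Gamma^{m-1}\times[0,2\pi]^m$, and it has the required size. At a point of $\pa K\setminus\Sigma$ where some $x_j<0$, we obtain a disc by varying $z_j$. At any other point of $\pa K\setminus\Sigma$, two coordinates $x_i,x_j$ are positive and outside $\Gamma$. We then replace $(z_i,z_j)$ by
\[
\big(z_ie^{g'(x_j)\tau},\,z_je^{-g'(x_i)\tau}\big),\qquad\tau\in\C\text{ small}.
\]

Given a polynomial, consider the points of $K$ where its modulus is largest, and among them one farthest from the origin. By the maximum principle, this point is not the center of a disc in $K$. Hence $S_K\subset\Sigma$.

Now let $m=k+1$ and $\Om:=(\C^m\setminus K)\times\C^{n-m}$. The smallest ball centered at $0$ and containing $K$ shows that $\Om$ has $k$-concave points. Through any boundary point outside $\Sigma\times\C^{n-m}$ passes a complex manifold of dimension $n-k$ which avoids $\Om$. A function $\rho$ as in the definition of concave points has a local minimum on this manifold. Its Levi form is therefore semipositive on a complex tangent subspace of dimension $n-k$, and has at most $k-1$ negative eigenvalues. So all $k$-concave points lie in $\Sigma\times\C^{n-m}$. By the description of $\Sigma$ above, this set has $\sigma$-finite measure in dimension $2n-1-k(1-\alpha)$.
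\end{proof}

\subsection{Proof of Theorem \ref{visible}.}\label{visib}
Let $d_\Om$ and $\kappa_\Om$ be the Kobayashi distance and the Kobayashi--Royden metric. Given $a\ge1$ and $b\ge0$, an \emph{$(a,b)$-almost geodesic} is an absolutely continuous curve $\gamma$ in $\Om$ such that $\kappa_\Om(\gamma;\gamma')\le a$ almost everywhere and
\[
a^{-1}|\tau-\tau'|-b\le d_\Om(\gamma(\tau),\gamma(\tau'))\le a|\tau-\tau'|+b .
\]
A bounded domain is a \emph{visibility domain} \cite{BZ1} if, for all $a,b$ and any two distinct boundary points, the $(a,b)$-almost geodesics joining small enough neighborhoods of these points all meet a fixed compact subset of the domain.

We follow the strategy suggested in \cite{DT}, which is to make the boundary strictly pseudoconvex outside an exceptional set. The use of a Cantor set of positive measure comes from \cite{DT}, which builds on \cite{NPTZ}. The new point is to make the exceptional set totally disconnected; for convex functions, totally disconnected nonremovable sets appear in \cite{PR}.

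\medskip
\noindent{\it Step 1.} Construction of the domain.

Let $\rho$ be a smooth defining function for $D$, constant outside a compact set. Choose complex linear forms $l_1,\dots,l_{3n-1}$ on $\C^n$ such that any $n$ of them are independent over $\C$, and any $2n$ of the forms $\Re l_j$ are independent over $\R$. A generic choice has both properties.

Given $M>0$, let $\Gamma\subset\R$ be a closed, nowhere dense, $1$-periodic set which has measure $M/(M+1)$ in each period. The function equal to $-1$ on $\Gamma$ and to $M$ elsewhere has mean zero. It is therefore the second derivative of a periodic function $g\in\mathcal C^{1,1}(\R)$. Put
\[
\rho_\eps:=\rho+\eps^2\sum_{j=1}^{3n-1}g(\eps^{-1}\Re l_j),\qquad\Om_\eps:=\{\rho_\eps<0\}.
\]
For fixed $M$, we have $\rho_\eps\to\rho$ in $\mathcal C^1$ as $\eps\to0$. So for small $\eps$, $\Om_\eps$ is a bounded domain with $\mathcal C^{1,1}$ boundary, close to $D$.

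Let $\Sigma$ be the set of points where $\Re l_j\in\eps\Gamma$ for at least $2n$ indices $j$. It is a finite union of linearly isomorphic images of $\Gamma^{2n}$. These are closed and zero-dimensional, so by the sum theorem for topological dimension $\Sigma$ is closed and totally disconnected.

Near a point outside $\Sigma$, there is a set $J$ of $n$ indices for which $g''(\eps^{-1}\Re l_j)=M$. There the complex Hessian of $\rho_\eps$ on a vector $v$ is, almost everywhere, at least
\[
-C|v|^2-\frac14\sum_{j=1}^{3n-1}|l_j(v)|^2+\frac M4\sum_{j\in J}|l_j(v)|^2 ,
\]
where $C$ depends only on $\rho$. We fix $M$, independently of $\eps$, so large that $\rho_\eps-|z|^2$ is plurisubharmonic on $\C^n\setminus\Sigma$. From now on $\Om:=\Om_\eps$, and $\delta$ is the distance to $\pa\Om$.

\medskip
\noindent{\it Step 2.} An estimate for the metric.

Let $p_0\in\pa\Om$ and $r>0$ be such that $B(p_0,4r)$ does not meet $\Sigma$. We claim that
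\begin{equation}\label{kob}
\kappa_\Om(p;v)\ge c\,|v|\,\delta(p)^{-1/2},\qquad p\in\Om,\ |p-p_0|\le2r .
\end{equation}
Define $u:=\max(\rho_\eps-|z-p|^2,-r^2)$ on $\Om\cap B(p,r)$, and $u:=-r^2$ on the rest of $\Om$. Then $u$ is plurisubharmonic on $\Om$. Since $\Om$ is bounded, $u\le-c_1|z-p|^2$ with $c_1>0$ independent of $p$. If $f$ maps the unit disc holomorphically into $\Om$ and $f(0)=p$, the submean inequality and Parseval's formula give, for $0<\tau<1$,
\[
\rho_\eps(p)\le u(p)\le-\frac{c_1}{2\pi}\int_0^{2\pi}|f(\tau e^{i\theta})-p|^2\,d\theta\le-c_1\tau^2|f'(0)|^2 .
\]
As $|\rho_\eps|\le C\delta$ on $\Om$, this proves \eqref{kob}.

\medskip
\noindent{\it Step 3.} Visibility.

This step is the argument of Bharali and Zimmer \cite{BZ1,BZ2}. If visibility fails, there are $(a,b)$-almost geodesics $\gamma_j$ whose endpoints tend to two distinct boundary points, and such that $\max\delta(\gamma_j)\to0$. Along a subsequence, their images converge to a nondegenerate continuum in $\pa\Om$. This continuum contains a point $p_0\notin\Sigma$. For a small $r$ as in Step 2 and all large $j$, the curve $\gamma_j$ has a subarc in $\overline B(p_0,2r)$ of Euclidean length at least $r$.

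Translate the parameter so that, on this subarc, $\delta(\gamma_j)$ takes its maximum $\delta_j$ at $\tau=0$. The interior ball condition gives $d_\Om(o,p)\le C+C\log(1/\delta(p))$ for a fixed $o\in\Om$. Hence, along the subarc,
\[
a^{-1}|\tau|-b\le d_\Om(\gamma_j(0),\gamma_j(\tau))\le2C+2C\log\frac1{\delta(\gamma_j(\tau))} .
\]
So $\delta(\gamma_j(\tau))\le\min(\delta_j,C'e^{-c'|\tau|})$, with constants independent of $j$. By \eqref{kob}, the Euclidean length of the subarc is at most
\[
\frac ac\int_\R\min\big(\delta_j,C'e^{-c'|\tau|}\big)^{1/2}\,d\tau .
\]
This tends to $0$, a contradiction. Thus $\Om_\eps$ is a visibility domain.

Finally, $-\log\dist(\cdot,\pa\Om_\eps)$ converges to $-\log\dist(\cdot,\pa D)$ locally uniformly on $D$. If $D$ is not pseudoconvex, the limit is not plurisubharmonic, so $\Om_\eps$ is not pseudoconvex for small $\eps$. \qed

\begin{thebibliography}{NPTZ}

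\bibitem[Ban]{Ban} Banik, A., {\it Visibility domains that are not pseudoconvex}, Bull. Sci. Math. {\bf 193} (2024), 103452.

\bibitem[BT]{BT} Bedford, E., Taylor, B.A., {\it A new capacity for plurisubharmonic functions}, Acta Math. {\bf 149} (1982), 1--40.

\bibitem[BB]{BB} Berman, R., Boucksom, S., {\it Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. {\bf 181} (2010), 337--394.

\bibitem[BZ1]{BZ1} Bharali, G., Zimmer, A., {\it Goldilocks domains, a weak notion of visibility, and applications}, Adv. Math. {\bf 310} (2017), 377--425.

\bibitem[BZ2]{BZ2} Bharali, G., Zimmer, A., {\it Unbounded visibility domains, the end compactification, and applications}, Trans. Amer. Math. Soc. {\bf 376} (2023), 5949--5988.

\bibitem[By]{By} Bychkov, S.N., {\it On the geometric properties of the boundary of a domain of holomorphy}, Math. USSR-Izv. {\bf 16} (1981).

\bibitem[Ch]{Ch} Chirka, E.M., {\it Levi and Tr\'epreau theorems for continuous graphs}, Proc. Steklov Inst. Math. {\bf 235} (2001), 261--276.

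\bibitem[Da]{Da} Dahlberg, B.E.J., {\it Estimates of harmonic measure}, Arch. Rational Mech. Anal. {\bf 65} (1977), 275--288.

\bibitem[DST]{DST} Della Sala, G., Tomassini, G., {\it Levi equation and local maximum property}, arXiv:2409.05776.

\bibitem[DT]{DT} Dieu, N.Q., Thomas, P.J., {\it Removable sets for pseudoconvexity for weakly smooth boundaries}, arXiv:2504.20817.

\bibitem[GR]{GR} Grauert, H., Remmert, R., {\it Konvexit\"at in der komplexen Analysis}, Comment. Math. Helv. {\bf 31} (1956), 152--183.

\bibitem[GZ]{GZ} Guedj, V., Zeriahi, A., {\it Degenerate complex Monge--Amp\`ere equations}, European Mathematical Society, Z\"urich, 2017.

\bibitem[Ho]{Ho} H\"ormander, L., {\it Notions of convexity}, Birkh\"auser, Boston, 1994.

\bibitem[JK]{JK} Jerison, D., Kenig, C., {\it An identity with applications to harmonic measure}, Bull. Amer. Math. Soc. (N.S.) {\bf 2} (1980), 447--451.

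\bibitem[Jo]{Jo} J\"oricke, B., {\it Hausdorff dimension of Cantor sets and polynomial hulls}, Proc. Amer. Math. Soc. {\bf 134} (2006), 1347--1354.

\bibitem[Kl]{Kl} Klimek, M., {\it Pluripotential theory}, Oxford University Press, 1991.

\bibitem[Mi]{Mi} Minty, G.J., {\it Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. {\bf 29} (1962), 341--346.

\bibitem[NRS]{NRS} Nemirovski, S., Reppekus, J., Shcherbina, N., {\it Hulls and boundaries}, arXiv:2605.25800.

\bibitem[NOT]{NOT} Nikolov, N., \"Okten, A.Y., Thomas, P.J., {\it Visible $\mathcal C^2$-smooth domains are pseudoconvex}, Bull. Sci. Math. (2024), 103525.

\bibitem[NPTZ]{NPTZ} Nikolov, N., Pflug, P., Thomas, P.J., Zwonek, W., {\it On a local characterization of pseudoconvex domains}, Indiana Univ. Math. J. {\bf 58} (2009), 2661--2672.

\bibitem[Pa]{Pa} Pawlaschyk, T., {\it The Bergman--Shilov boundary for subfamilies of $q$-plurisubharmonic functions}, arXiv:1411.0033.

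\bibitem[PR]{PR} Pokorn\'y, D., Rmoutil, M., {\it On removable sets for convex functions}, J. Math. Anal. Appl. {\bf 415} (2014), 803--815.

\bibitem[Sh]{Sh} Shcherbina, N., {\it On the polynomial hull of a graph}, Indiana Univ. Math. J. {\bf 42} (1993), 477--503.

\bibitem[ST]{ST} S{\l}odkowski, Z., Tomassini, G., {\it Weak solutions for the Levi equation and envelope of holomorphy}, J. Funct. Anal. {\bf 101} (1991), 392--407.

\end{thebibliography}
\end{document}
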